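\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\restrict}{\upharpoonright}

\begin{document}

\title{Entangled suborders of Suslin lines and the basis problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every Suslin line contains a $2$-entangled Suslin line, unless there exist both an almost Kurepa Suslin tree and a special Aronszajn line with no Countryman suborder.
We deduce that if the Countryman lines together with at most $\omega_1$ many Suslin lines form a basis for the Aronszajn lines, then Suslin's hypothesis holds.
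We force a model of $\Diamond$ in which every Suslin line has a $2$-entangled suborder, which shows that $\Diamond$ does not imply the existence of a minimal Suslin line.
\end{abstract}

\maketitle

In this article we ask which Suslin lines are entangled, and what follows from the existence of one which is not.
Entangled linear orders go back to Avraham and Shelah \cite{AS}.
An uncountable linear order is \emph{$2$-entangled} if it carries no uncountable strictly monotone partial function without fixed points.
The analogous property for triples implies separability, so this is the only degree of entangledness available to a Suslin line.
Krueger \cite{krueger} added a $2$-entangled Suslin line by forcing, Carroy, Levine, and Notaro \cite{CLN} constructed one from $\Diamond$, and Mart\'{\i}nez-Ranero and Polymeris \cite{MP} obtained one in a model of the open graph axiom.
In all three cases the line is built for the purpose.

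Our main result is a theorem of \textsf{ZFC} about an arbitrary Suslin line $L$.
We will prove that $L$ contains a $2$-entangled Suslin line, unless both of the following hold.
First, the Suslin tree associated with $L$ is \emph{almost Kurepa}, which means that forcing with it gives it at least $\omega_2$ many cofinal branches.
Secondly, there is a special Aronszajn line with no Countryman suborder.
A coherent Suslin tree is never almost Kurepa, so any such tree yields a $2$-entangled Suslin line.
Coherent Suslin trees exist under $\Diamond$ \cite{devlin}, and they can coexist with the open graph axiom (\cite{farah}, \cite{stevopfas}).
Thus the three existence results above are instances of one theorem.

At the opposite extreme from the entangled orders are the \emph{minimal} ones, which embed into all of their uncountable suborders.
Baumgartner \cite{baumgartner} constructed a minimal Suslin line from $\Diamond^+$ (see \cite{soukup} for a correction to the proof), and asked whether $\Diamond$ suffices for a minimal Aronszajn line.
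Cummings, Eisworth, and Moore \cite{CEM} showed that it does, with a line which is Countryman rather than Suslin.
We will show that for Suslin lines the answer is negative.
Namely, $\Diamond$ is consistent, relative to \textsf{ZFC}, with every Suslin line having a $2$-entangled suborder.
Soukup \cite{soukup} had earlier found a model with Suslin lines and no minimal Aronszajn line, but by \cite{CEM} $\Diamond$ fails in any such model.

Our principal application is to the basis problem.
Moore \cite{moore} proved from \textsf{PFA} that every Aronszajn line contains a Countryman line, and hence that the uncountable linear orders have a five element basis.
A Suslin line is the oldest counterexample to these statements, and one might hope to accommodate it by adding a few Suslin lines to the basis.
We will prove that this is impossible: if there is a Suslin line, then the Countryman lines together with at most $\omega_1$ many Suslin lines never form a basis for the Aronszajn lines.
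The reason is that a Suslin line with few symmetries contains an entangled order, whereas the symmetries of any other Suslin line can be used to twist a special tree into a line with no Countryman suborder.
Special lines of this kind were previously known to be consistent \cite{AStrees}; our construction uses no forcing and no guessing principle.
We have not been able to decide whether every finite basis implies Suslin's hypothesis.
We prove this for bases with at most six elements, and for bases of size at most $\omega_1$ when there is no almost Kurepa Suslin tree.

Two of the ideas we use are old.
Diagonalizing against a small family of monotone maps is due to Dushnik and Miller \cite{DM} and Sierpi\'nski, and separating points by a sufficiently thin club is the club method of \cite{ARS}.

\section{Background}

A linear order is \emph{c.c.c.}\ if every family of pairwise disjoint nonempty open intervals is countable, and \emph{separable} if some countable set meets every nonempty open interval.
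A \emph{Suslin line} is a non-separable c.c.c.\ linear order, and \emph{Suslin's hypothesis} says that there are none.
An \emph{Aronszajn line} is an uncountable linear order which contains no uncountable separable order and no copy of $\omega_1$ or of its reverse $\omega_1^*$.
Two orders are \emph{far} if no uncountable order embeds into both.
A \emph{basis} for a class of uncountable orders is a subclass such that every order in the class contains a copy of some member of the subclass.

An uncountable linear order $C$ is \emph{Countryman} if $C \times C$, ordered coordinatewise, is a union of countably many chains.
Countryman lines exist in \textsf{ZFC} \cite{shelah}.
They are Aronszajn, their reverses and uncountable suborders are Countryman, and each is far from its reverse (see \cite{stevotrees}).

The usual definition of $L$ being $2$-entangled is that in every uncountable family of pairwise disjoint increasing pairs from $L$, there are two pairs whose coordinates are ordered the same way and two pairs whose coordinates are ordered in opposite ways.
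A family for which this fails is the graph of a strictly monotone function.
Conversely, an uncountable injective function without fixed points has an uncountable restriction whose pairs are pairwise disjoint, and are either all increasing or all decreasing.
So the usual definition agrees with the one in the introduction.

For a tree $S$ we write $S_\alpha$ for level $\alpha$, $S^x$ for the set of nodes $y \ge_S x$, and $x \restrict \alpha$ for the predecessor of $x$ on level $\alpha$.
An $\omega_1$-tree is \emph{normal} if it has a root, every node has incomparable nodes above it and has nodes above it on all higher levels, and nodes of limit height are determined by their predecessors.
It is \emph{special} if it is a union of countably many antichains.
A \emph{coherent} tree is a downwards closed $\omega_1$-tree $T \subseteq {}^{<\omega_1}\omega$ any two members of which differ at only finitely many points of their common domain.

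Suppose that any two nodes of a tree have a greatest lower bound, called their \emph{meet}, and that the immediate successors of each node are linearly ordered.
In the resulting \emph{lexicographical order}, a node precedes all nodes above it, and incomparable nodes are ordered according to the immediate successors of their meet which lie below them.
By a \emph{special Aronszajn line} we mean an uncountable suborder of a lexicographically ordered special $\omega_1$-tree.

We will use the following well-known facts.
\begin{enumerate}
	\item[(A)] A lexicographical order of an Aronszajn tree is an Aronszajn line \cite{stevotrees}.
	\item[(B)] There exists a special coherent tree (\cite{stevowalks}; see also \cite{moore}).
	\item[(C)] An uncountable subset of a normal Suslin tree is dense above some node (see \cite[Lemma 5.1]{krueger}). Forcing with a normal Suslin tree is c.c.c.\ and adds no countable sequences of ordinals, and every cofinal branch of the tree in an outer model is generic.
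	\item[(D)] (Silver) A countably closed forcing adds no cofinal branch to an $\omega_1$-tree.
\end{enumerate}

\begin{lemma}\label{specialnotccc}
	No special Aronszajn line is c.c.c.
\end{lemma}

\begin{proof}
	Let $X$ be an uncountable subset of a lexicographically ordered special $\omega_1$-tree $W$.
	The set of $w$ for which $X \cap W^w$ is uncountable meets every level, so it contains an uncountable antichain $A$.
	The sets $X \cap W^w$, for $w \in A$, are pairwise disjoint infinite convex subsets of $X$.
\end{proof}

\section{Suslin Lines and Their Similarities}

In this section we show that the monotone functions on a suitable suborder of a Suslin line all come from isomorphisms between intervals of its completion.
From now on, an \emph{interval} is a nonempty open convex set.

\begin{definition}
	A \emph{Suslin continuum} is a dense, Dedekind complete, c.c.c.\ linear order without endpoints in which no interval is separable.
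\end{definition}

Every Suslin line contains an order which is dense in a Suslin continuum.
Namely, identify two points if the part of the line between them is separable, select one point from each class, discard any endpoints, and take the completion (see the proof of \cite[Theorem II.4.4]{kunen}).
For the rest of this section, fix a Suslin continuum $K$ and a dense set $L \subseteq K$.
Observe that countable subsets of $K$ are nowhere dense.

We define countable sets $D_\alpha \subseteq L$ by recursion on $\alpha < \omega_1$.
Let $D_0 := \emptyset$, and take unions at limit stages.
Given $D_\alpha$, let $F_\alpha$ be its closure and let $S_\alpha$ be the family of maximal intervals disjoint from $F_\alpha$.
This family is countable and its union is dense.
Form $D_{\alpha+1}$ by adding to $D_\alpha$ one point of $L$ from each member of $S_\alpha$.

Let $S := \bigcup \{ S_\alpha : \alpha < \omega_1 \}$, ordered by reverse inclusion.
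We call $S$ the \emph{associated tree}.
A node of limit height is the interior of the intersection of its predecessors, and it easily follows that $S$ is normal.
Incomparable nodes are disjoint, so $S$ is Suslin.
Note that any node $s$ is itself a Suslin continuum, with dense set $L \cap s$ and associated tree $S^s$.

\begin{lemma}\label{tree}
	Every interval contains a node of $S$, and every nowhere dense set is a subset of $F_\alpha$ for some $\alpha < \omega_1$.
\end{lemma}

\begin{proof}
	The set $\bigcup_\alpha D_\alpha$ is dense, because an interval which misses it would determine a cofinal branch of $S$.
	So any interval contains two points of some $D_\alpha$, and there is a member of $S_\alpha$ between them.

	If $F$ is nowhere dense, then by the first statement there is a maximal antichain of $S$ whose members are disjoint from $F$.
	This antichain lies below some level $\alpha$.
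	Then every member of $S_\alpha$ is disjoint from $F$, that is, $F \subseteq F_\alpha$.
\end{proof}

Choose distinct points $y_\alpha \in L \setminus F_\alpha$ for $\alpha < \omega_1$, and let $Y := \{ y_\alpha : \alpha < \omega_1 \}$.

\begin{lemma}\label{luzin}
	Let $X \subseteq Y$ be uncountable. Then:
	\begin{enumerate}
		\item $X$ is dense in some interval of $K$;
		\item $X$ is both a Suslin line and an Aronszajn line;
		\item $X$ is not Countryman.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) Each $F_\alpha$ contains only countably many points of $Y$, so by Lemma \ref{tree}, $X$ is not nowhere dense.

	(2) Given pairwise disjoint nonempty open intervals $(a_i,b_i)$ of the order $X$, pick a point $c_i \in X$ in each.
	The intervals $(a_i,c_i)$ of $K$ are pairwise disjoint.
	So $X$ is c.c.c., and hence contains neither $\omega_1$ nor $\omega_1^*$.
	A set witnessing that $X$ is separable would be dense in the interval given by (1), which is impossible.
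	The same applies to any uncountable subset of $X$.

	(3) Fix a node $s$ in which $X$ is dense.
	For each countable $\alpha \ge \h(s)$, choose $s_\alpha \in S_\alpha$ contained in $s$, and points $a_\alpha < b_\alpha$ in $X \cap s_\alpha$.
	Suppose that $E$ is uncountable and $\{ (a_\alpha,b_\alpha) : \alpha \in E \}$ is a chain in $X \times X$.
	The nodes $s_\alpha$, for $\alpha \in E$, are dense above some node $r$.
	Choose $\alpha \in E$ with $s_\alpha \subseteq r$, and then $\beta \in E$ such that $s_\beta$ lies between $a_\alpha$ and $b_\alpha$.
	Then $a_\alpha < a_\beta$ and $b_\beta < b_\alpha$, which is a contradiction.
\end{proof}

\begin{definition}
	A \emph{similarity} of $K$ is an order preserving or order reversing bijection between two intervals of $K$.
\end{definition}

\begin{lemma}\label{extend}
	Suppose that $Z \subseteq Y$ is uncountable and $f : Z \to Y$ is strictly monotone.
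	Then there is a similarity which agrees with $f$ on a dense subset of its domain.
\end{lemma}

\begin{proof}
	Fix an interval $I_0$ in which $Z$ is dense.
	Then $f[Z \cap I_0]$ is uncountable, so it is dense in some interval $J_0$.
	Choose distinct $a, a' \in Z \cap I_0$ whose images are in $J_0$.
	Let $I$ be the interval between $a$ and $a'$, and let $J$ be the interval between $f(a)$ and $f(a')$.
	By monotonicity, $f$ maps the dense subset $Z \cap I$ of $I$ onto the dense subset $f[Z \cap I_0] \cap J$ of $J$.
	Since $K$ is complete, this map extends to a similarity from $I$ onto $J$.
\end{proof}

\begin{lemma}\label{clubiso}
	Let $\pi : I \to J$ be a similarity.
	Then for club many $\delta < \omega_1$, $\pi$ induces a bijection between the members of $S_\delta$ contained in $I$ and the members of $S_\delta$ contained in $J$.
\end{lemma}

\begin{proof}
	By Lemma \ref{tree}, club many limit ordinals $\delta$ have the following properties: $F_\delta$ contains whatever endpoints $I$ and $J$ have, and for every $\alpha < \delta$ there is $\beta < \delta$ such that $\pi[D_\alpha \cap I]$ and $\pi^{-1}[D_\alpha \cap J]$ are subsets of $F_\beta$.
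	For such $\delta$, the homeomorphism $\pi$ maps $F_\delta \cap I$ onto $F_\delta \cap J$.
	Therefore it maps the maximal intervals of $I \setminus F_\delta$ to those of $J \setminus F_\delta$.
\end{proof}

Similarities also act on generic branches.
Suppose that $b$ is a generic branch of $S$, and some member of $b$ is contained in the domain of a similarity $\pi$ of the ground model.
Define
$$
\pi_*(b) := \{ s \in S : \pi[u] \subseteq s \text{ for some } u \in b \text{ with } u \subseteq \dom(\pi) \}.
$$
The tree $S$ is dense in the poset of intervals, and $\pi$ is an isomorphism between the subintervals of its domain and those of its range.
So $\pi_*(b)$ is also a generic branch, and it has a member inside $\pi[u]$ for every $u$ as above.

\section{Entangled Suborders}

We keep the notation of the previous section.

\begin{definition}
	A family $\Pi$ of similarities is \emph{complete} if every similarity of $K$ agrees with some member of $\Pi$ on some interval.
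\end{definition}

For a similarity $\pi$, let $C_\pi$ be the set of $\delta < \omega_1$ such that whenever $\pi(y_\alpha) = y_\beta$, we have $\alpha < \delta$ iff $\beta < \delta$.
As $\pi$ is injective, $C_\pi$ is a club.

\begin{proposition}\label{criterion}
	Suppose that $\Pi$ is complete, and $C \subseteq \omega_1$ is a club such that $C \setminus C_\pi$ is countable for all $\pi \in \Pi$.
	Then $X := \{ y_\delta : \delta \in C \}$ is $2$-entangled.
	In particular, if there is a complete family of size at most $\omega_1$, then $Y$ has a $2$-entangled suborder.
\end{proposition}

\begin{proof}
	Suppose for a contradiction that $f$ is an uncountable strictly monotone partial function from $X$ to $X$ without fixed points.
	By Lemma \ref{extend} and completeness, some $\pi \in \Pi$ agrees with $f$ on a dense subset of an interval, and hence on an uncountable set.
	Since $f$ is injective and $C \setminus C_\pi$ is countable, there are $\delta, \epsilon \in C_\pi$ such that $\pi(y_\delta) = f(y_\delta) = y_\epsilon$.
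	Then $\delta \ne \epsilon$, and the larger of the two ordinals violates the definition of $C_\pi$.

	For the last statement, let $C$ be a diagonal intersection of the clubs $C_\pi$.
\end{proof}

\begin{thm}\label{kurepa}
	If the associated tree $S$ is not almost Kurepa, then $L$ contains a $2$-entangled Suslin line.
\end{thm}

\begin{proof}
	Some node $s$ forces that $S$ has at most $\omega_1$ many cofinal branches.
	Replacing $K$ by $s$, we may assume that $s$ is the root.
	By Proposition \ref{criterion} and Lemma \ref{luzin}, it suffices to find a complete family of size at most $\omega_1$.

	If there is none, then we can recursively choose similarities $\pi_i$, for $i < \omega_2$, no two of which agree on any interval.
	The domain of each contains a node of $S$.
	So after thinning out, we may assume that a single node $t$ is contained in all of the domains.

	Consider $i < j < \omega_2$.
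	Any subinterval of $t$ has a point at which $\pi_i$ and $\pi_j$ differ.
	By continuity, the nodes $u \subseteq t$ such that $\pi_i[u] \cap \pi_j[u] = \emptyset$ are dense above $t$.
	It follows that if $b$ is a generic branch containing $t$, then $(\pi_i)_*(b) \ne (\pi_j)_*(b)$.
	Since $S$ preserves cardinals, $t$ forces that $S$ has at least $\omega_2$ many cofinal branches, which is a contradiction.
\end{proof}

\begin{corollary}\label{coherent}
	If there is a normal Suslin tree which is not almost Kurepa, then there is a $2$-entangled Suslin line.
	In particular, this is so if there is a coherent Suslin tree.
\end{corollary}

\begin{proof}
	Let $T$ be such a tree.
	By keeping only the root and the limit levels, we may assume that each node has infinitely many immediate successors.
	Order each such set of successors like the rationals.
	The lexicographical order of $T$ is then a dense Suslin line, each interval of which contains a set of the form $T^x$ (see \cite[Lemma 2.3]{krueger} and its proof).
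	Let $L$ be this line without the root.
	The completion $K$ of $L$ is a Suslin continuum, and mapping $x$ to the interior of the convex hull of $T^x \cap L$ densely embeds $T$ into the poset of intervals of $K$.

	Thus $T$ and the associated tree $S$ have the same Boolean completion.
	In any forcing extension, the cofinal branches of either tree correspond bijectively to the filters on this algebra which are generic over the ground model.
	So $S$ is not almost Kurepa, and Theorem \ref{kurepa} applies.

	A coherent Suslin tree becomes normal after removing countably many nodes.
	In any extension which preserves $\omega_1$, the unions of two of its cofinal branches differ at only finitely many ordinals.
	So it has at most $\omega_1$ many cofinal branches there.
\end{proof}

\section{Entangledness and Diamond}

Almost Kurepa Suslin trees are consistent (see \cite{KS} for their history), so Theorem \ref{kurepa} does not cover every Suslin line.
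In this section we show that its conclusion can nevertheless hold for all Suslin lines.
No large cardinal is needed.

We use Jensen's forcing for adding a fast club \cite{devlin}.
A condition is a pair $(c,D)$, where $c$ is a closed bounded subset of $\omega_1$ and $D \subseteq \omega_1$ is a club.
Let $(c',D') \le (c,D)$ if $c'$ end-extends $c$, $D' \subseteq D$, and $c' \setminus c \subseteq D$.
The generic club is contained, up to a countable set, in every club of the ground model.
This forcing is countably closed, any two compatible conditions have a greatest lower bound, and under \textsf{CH} it is a union of $\omega_1$ many sets of pairwise compatible conditions.
By a theorem of Baumgartner \cite[Section 4]{iterated}, under \textsf{CH} any countable support iteration of forcings with these three properties is countably closed and $\omega_2$-c.c.

\begin{thm}\label{diamond}
	Assume $\Diamond$.
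	Then there is a countably closed $\omega_2$-c.c.\ forcing which forces that $\Diamond$ holds and that every Suslin line contains a $2$-entangled Suslin line.
\end{thm}

\begin{proof}
	Let $\p$ be the countable support iteration of Jensen's forcing of length $\omega_2$, and let $G$ be generic for $\p$.
	Countably closed forcings preserve $\Diamond$.

	Consider a Suslin line in $V[G]$.
	We may assume that it is a dense subset $L$ of a Suslin continuum $K$, and we choose $\langle D_\alpha : \alpha < \omega_1 \rangle$, $S$, and $Y$ as in Section 2.
	The order $Z := Y \cup \bigcup_\alpha D_\alpha$ has size $\omega_1$ and is dense in $K$.
	Passing to an isomorphic copy, by the chain condition there is $\gamma < \omega_2$ such that $Z$ and the sequences of $D_\alpha$'s and $y_\alpha$'s belong to $M := V[G \cap \p_\gamma]$.
	Every point of $K$ is the supremum of a countable subset of $Z$.
	So $M$ and $V[G]$ compute the same completion of $Z$, and we may regard $K$ and $S$ as members of $M$.
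	Note that $S$ is Suslin in $M$.

	Let $\Pi$ be the set of all similarities of $K$ which belong to $M$.
	The club added at stage $\gamma$ is contained up to a countable set in $C_\pi$, for every $\pi \in \Pi$.
	By Proposition \ref{criterion} and Lemma \ref{luzin}, it suffices to show that $\Pi$ is complete in $V[G]$.

	Let $\pi \in V[G]$ be a similarity.
	Let $b$ be a branch of $S$ which is generic over $V[G]$ and has a member contained in $\dom(\pi)$.
	The model $V[G]$ is an extension of $M$ by a countably closed forcing $\R \in M$.
	By the product lemma, $V[G][b]$ is an extension of $M[b]$ by $\R$.
	Since $S$ adds no countable sequences to $M$, $\R$ is countably closed in $M[b]$.
	By fact (D), $\pi_*(b) \in M[b]$.
	So there are an $S$-name $\tau \in M$ for a subset of $S$ and a node $t \subseteq \dom(\pi)$ such that $t$ forces over $V[G]$ that $\tau = \pi_*(\dot b)$.

	Consider nodes $u \subseteq t$ and $s$.
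	If $\pi[u] \subseteq s$, then $u$ forces that $s \in \tau$.
	Otherwise some subinterval of $\pi[u]$ is disjoint from $s$, and so some extension of $u$ forces that $s \notin \tau$.
	The forcing relation for atomic formulas is absolute between $M$ and $V[G]$.
	Hence the set
	$$
	R := \{ (u,s) \in S \times S : u \subseteq t, \ \pi[u] \subseteq s \}
	$$
	belongs to $M$.
	By continuity and Lemma \ref{tree}, for $x \in t$ and $y \in K$ we have $\pi(x) = y$ iff for all intervals $U \ni x$ and $U' \ni y$ there is $(u,s) \in R$ with $u \subseteq U$ and $s \subseteq U'$.
	Therefore $\pi \restrict t \in \Pi$.
\end{proof}

A minimal order has no $2$-entangled suborder.
For it would embed into two disjoint uncountable subsets of that suborder, and composing the inverse of one embedding with the other gives an uncountable increasing function without fixed points.
So Theorems \ref{kurepa} and \ref{diamond} have the following consequence.

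\begin{corollary}
	If there is a minimal Suslin line, then there is an almost Kurepa Suslin tree.
	If \textsf{ZFC} is consistent, then $\Diamond$ does not imply the existence of a minimal Suslin line.
\end{corollary}

\section{Non-rigid Suslin Trees and Special Lines}

We now study Suslin trees which have symmetries above every node, and use them to build a special line with no Countryman suborder.

\begin{definition}
	A normal $\omega_1$-tree $S$ \emph{has twins} if every node $r$ has distinct immediate successors $r_0$ and $r_1$ for which there is an isomorphism $\sigma_r : S^{r_0} \to S^{r_1}$.
\end{definition}

The isomorphisms $\sigma_r$ need not be related to each other in any way.
The next lemma replaces them by isomorphisms which all reverse a single coloring.

\begin{lemma}\label{parity}
	Suppose that $S$ has twins.
	Then there is a function $c : S \to 2$ such that every node has immediate successors $x$ and $y$ and an isomorphism $\pi : S^x \to S^y$ satisfying $c(\pi(z)) \ne c(z)$ for all $z \in S^x$.
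\end{lemma}

\begin{proof}
	Addition of colors is modulo $2$.
	By recursion on $\alpha$ we define $c$ on $S_\alpha$, an equivalence relation $\sim$ on $S_\alpha$, and isomorphisms $\pi_{x,y} : S^x \to S^y$ for $x \sim y$ in $S_\alpha$.
	We maintain:
	\begin{enumerate}
		\item $\pi_{x,x}$ is the identity, and $\pi_{y,z} \circ \pi_{x,y} = \pi_{x,z}$ whenever $x \sim y \sim z$;
		\item if $x \sim y$ have height less than $\alpha$, $x' \in S_\alpha$ is above $x$, and $y' = \pi_{x,y}(x')$, then $x' \sim y'$, $\pi_{x',y'} \subseteq \pi_{x,y}$, and $c(x') + c(y') = c(x) + c(y)$.
	\end{enumerate}
	Give the root the color $0$.

	Suppose that level $\alpha$ has been treated, and choose a representative of each of its equivalence classes.
	Consider $x \in S_{\alpha+1}$.
	Let $p := x \restrict \alpha$, let $r$ be the representative of the class of $p$, and let $\bar x := \pi_{p,r}(x)$.
	If $\bar x \ne r_1$, define
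	$$
	x^* := \bar x, \qquad \rho_x := \pi_{p,r} \restrict S^x, \qquad c(x) := c(p) + c(r).
	$$
	If $\bar x = r_1$, define
	$$
	x^* := r_0, \qquad \rho_x := \sigma_r^{-1} \circ (\pi_{p,r} \restrict S^x), \qquad c(x) := c(p) + c(r) + 1.
	$$
	In both cases $\rho_x$ is an isomorphism from $S^x$ onto $S^{x^*}$.
	Let $x \sim y$ iff $x^* = y^*$, and in that case let $\pi_{x,y} := \rho_y^{-1} \circ \rho_x$.
	Property (1) is clear.

	To check (2), suppose that $p \sim q$ are on level $\alpha$, $x$ is an immediate successor of $p$, and $y = \pi_{p,q}(x)$.
	Then $\bar x = \bar y$, so $x \sim y$.
	Moreover, $\pi_{x,y}$ is a restriction of $\pi_{q,r}^{-1} \circ \pi_{p,r} = \pi_{p,q}$, and $c(x) + c(y) = c(p) + c(q)$.
	For pairs on lower levels, combine this with (2) at stage $\alpha$.
	Observe also that for every $p \in S_\alpha$, the immediate successors $\pi_{r,p}(r_0)$ and $\pi_{r,p}(r_1)$ of $p$ are equivalent and have different colors.

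	Now suppose that $\alpha$ is a limit ordinal.
	For $x, y \in S_\alpha$, let $x \sim y$ iff there is $\beta < \alpha$ such that $x \restrict \beta \sim y \restrict \beta$ and $\pi_{x \restrict \beta, y \restrict \beta}(x) = y$.
	By (2), if $\beta$ is a witness then so is every larger ordinal below $\alpha$.
	In addition,
	$$
	\pi_{x,y} := \pi_{x \restrict \beta, y \restrict \beta} \restrict S^x
	\qquad \text{and} \qquad
	d(x,y) := c(x \restrict \beta) + c(y \restrict \beta)
	$$
	do not depend on the witness.
	Using common witnesses, we see that $\sim$ is an equivalence relation, (1) holds, and $d(x,y) + d(y,z) = d(x,z)$.
	Choose a representative $r$ of each class, and let $c(x) := d(x,r)$ for $x$ in that class.
	Then $c(x) + c(y) = d(x,y)$ whenever $x \sim y$, which gives (2).

	This completes the construction.
	Every node has equivalent immediate successors $x$ and $y$ with different colors, and by (2) the map $\pi_{x,y}$ is as required.
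\end{proof}

\begin{thm}\label{twist}
	If there is a Suslin tree which has twins, then there is a special Aronszajn line with no Countryman suborder.
\end{thm}

\begin{proof}
	Let $S$ be such a tree, and fix $c$ as in Lemma \ref{parity}.
	Fix a special coherent tree $T$.
	Let $W$ be the set of pairs $(s,t) \in S \times T$ whose coordinates have the same height, ordered coordinatewise.
	Then $W$ is a special $\omega_1$-tree in which any two nodes have a meet.

	Consider $(u,v) \in W$ of height $\xi$.
	We order its immediate successors $(s,t)$ first by the integer $t(\xi)$, in increasing order if $c(u) = 0$ and in decreasing order if $c(u) = 1$.
	Ties are broken by any fixed linear ordering of the immediate successors of $u$ in $S$.
	Let $\prec$ be the resulting lexicographical order, so that $(W,\prec)$ is a special Aronszajn line.

	Let $X \subseteq W$ be uncountable, and suppose for a contradiction that $X \times X$ is a union of countably many chains.
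	The first coordinates of members of $X$ form an uncountable subset of $S$, which is dense above some node $r$.
	Fix immediate successors $x$ and $y$ of $r$ and an isomorphism $\pi : S^x \to S^y$ which reverses $c$.
	For each countable limit ordinal $\alpha > \h(x)$, choose $z_\alpha \in S_\alpha$ above $x$.
	By density, choose members
	$$
	p_\alpha = (s_\alpha,t_\alpha) \quad \text{and} \quad q_\alpha = (s'_\alpha,t'_\alpha)
	$$
	of $X$ such that $z_\alpha \le_S s_\alpha$ and $\pi(z_\alpha) \le_S s'_\alpha$.

	The functions $t_\alpha$ and $t'_\alpha$ differ at only finitely many ordinals below $\alpha$.
	By pressing down and thinning out, we can find a stationary set $E$ and an ordinal $\gamma$ with $\h(x) \le \gamma < \min(E)$ such that:
	\begin{enumerate}
		\item the pairs $(p_\alpha,q_\alpha)$, for $\alpha \in E$, all lie in one chain of $X \times X$;
		\item for all $\alpha \in E$, $t_\alpha$ and $t'_\alpha$ agree on $[\gamma,\alpha)$;
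		\item neither $t_\alpha \restrict \gamma$ nor $t'_\alpha \restrict \gamma$ depends on $\alpha \in E$;
		\item $\{ t_\alpha \restrict \alpha : \alpha \in E \}$ is an antichain of $T$.
	\end{enumerate}
	Since $S$ is Suslin, there are $\alpha < \beta$ in $E$ such that $z_\alpha <_S z_\beta$.
	Then also $\pi(z_\alpha) <_S \pi(z_\beta)$.
	So $s_\alpha \restrict \alpha = s_\beta \restrict \alpha = z_\alpha$ and $s'_\alpha \restrict \alpha = s'_\beta \restrict \alpha = \pi(z_\alpha)$.

	Let $\xi$ be least such that $t_\alpha(\xi) \ne t_\beta(\xi)$.
	By (3) and (4), $\gamma \le \xi < \alpha$.
	By (2) and (3), $\xi$ is also the first place where $t'_\alpha$ and $t'_\beta$ differ, and we have $t'_\alpha(\xi) = t_\alpha(\xi)$ and $t'_\beta(\xi) = t_\beta(\xi)$.
	Thus the meet of $p_\alpha$ and $p_\beta$ and the meet of $q_\alpha$ and $q_\beta$ both have height $\xi$, and both comparisons are decided by the same two integers.
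	The first coordinates of these meets are $z_\alpha \restrict \xi$ and $\pi(z_\alpha \restrict \xi)$, which have different colors.
	Hence $p_\alpha \prec p_\beta$ iff $q_\beta \prec q_\alpha$, contradicting (1).
\end{proof}

A coherent Suslin tree which is closed under finite modifications has twins.
So the forcing axiom \textsf{PFA}$(S)$ for such a tree $S$ \cite{stevopfas} implies that there is a special Aronszajn line with no Countryman suborder.
In other words, Moore's theorem fails under this axiom even for lines which contain no Suslin line.

We can now prove the main theorem.

\begin{thm}\label{main}
	Suppose that there is a Suslin line which contains no $2$-entangled Suslin line.
	Then there is an almost Kurepa Suslin tree, and there is a special Aronszajn line with no Countryman suborder.
\end{thm}

\begin{proof}
	We may assume that the line is a dense subset $L$ of a Suslin continuum $K$, with associated tree $S$.
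	By Theorem \ref{kurepa}, $S$ is almost Kurepa.

	Consider $s \in S$.
	By Proposition \ref{criterion} and Lemma \ref{luzin}, applied to the continuum $s$, the identity map alone does not form a complete family for $s$.
	So some similarity between subintervals of $s$ moves a point.
	Restricting it, we obtain a similarity $\pi_s : I_s \to J_s$, where $I_s$ and $J_s$ are disjoint subintervals of $s$.

	By diagonal intersection, fix a club $C$ containing $0$ such that every $\delta \in C$ satisfies the conclusion of Lemma \ref{clubiso} for each $\pi_s$ with $\h(s) < \delta$, and such that $I_s$ contains a member of $S_\delta$ for each such $s$.
	Let $U := \bigcup \{ S_\delta : \delta \in C \}$, which is a normal Suslin tree.
	Given $r \in U$, let $\delta$ be the least member of $C$ above $\h(r)$.
	Choose $r_0 \in S_\delta$ contained in $I_r$, and let $r_1 := \pi_r[r_0]$.
	Then $r_0$ and $r_1$ are distinct immediate successors of $r$ in $U$, and $\pi_r$ induces an isomorphism from $U^{r_0}$ onto $U^{r_1}$.
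	So $U$ has twins, and we are done by Theorem \ref{twist}.
\end{proof}

\section{Entangledness and the Basis Problem}

\begin{lemma}\label{nobasis}
	Let $X$ be a $2$-entangled linear order of size $\omega_1$, and let $\mathcal B$ be a family of at most $\omega_1$ many uncountable linear orders.
	Then some uncountable suborder of $X$ contains no copy of any member of $\mathcal B$.
\end{lemma}

\begin{proof}
	Discard the members of $\mathcal B$ which do not embed into $X$, and for each remaining $B$ fix a copy $X_B \subseteq X$.
	If $X' \subseteq X$ is another copy of $B$, then an isomorphism from $X_B$ onto $X'$ moves only countably many points, because $X$ is $2$-entangled.
	So $X_B \setminus X'$ is countable.

	In a recursion of length $\omega_1$, in which each $B$ is considered uncountably often, select at each step one new point of $X$ to keep and one new point of $X_B$ to omit.
	The set $Z$ of points kept is uncountable, and $X_B \setminus Z$ is uncountable for every $B$.
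	Hence $Z$ contains no copy of any $B$.
\end{proof}

\begin{thm}\label{basis}
	Each of the following statements implies Suslin's hypothesis.
	\begin{enumerate}
		\item There is a family $\mathcal B$ of at most $\omega_1$ many Suslin lines such that every Aronszajn line contains either a Countryman line or a copy of a member of $\mathcal B$.
		\item The uncountable linear orders have a basis with at most six elements.
		\item The Aronszajn lines have a basis of size at most $\omega_1$, and there is no almost Kurepa Suslin tree.
	\end{enumerate}
\end{thm}

\begin{proof}
	Assume that there is a Suslin line, and let $Y$ be the suborder of it chosen in Section 2.
	By Lemma \ref{luzin}, every uncountable subset of $Y$ is a Suslin line and an Aronszajn line, and is not Countryman.
	We show that all three statements fail.

	First, suppose that $Y$ has a $2$-entangled suborder $X$.
	By Lemma \ref{nobasis}, for any family of at most $\omega_1$ many uncountable orders there is an uncountable $Z \subseteq X$ containing none of them.
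	This $Z$ is an Aronszajn line with no Countryman suborder.
	So (1), (2), and (3) are false.

	Secondly, suppose that $Y$ has no $2$-entangled suborder.
	By Theorem \ref{main}, (3) is false, and there is a special Aronszajn line $W$ with no Countryman suborder.
	By Lemma \ref{specialnotccc}, $W$ contains no Suslin line, so (1) is false.
	Finally, let $C$ be a Countryman line and let $A$ be a set of reals of size $\omega_1$.
	The seven orders
	$$
	\omega_1, \quad \omega_1^*, \quad A, \quad C, \quad C^*, \quad Y, \quad W
	$$
	are pairwise far.
	Indeed, the last four are Aronszajn, neither $Y$ nor $W$ has a Countryman suborder, and the uncountable suborders of $Y$ are c.c.c.\ while those of $W$ are not.
	A member of a basis embeds into at most one of these orders, so (2) is false.
\end{proof}

We close with two questions which we could not answer.
Does the existence of a finite basis for the uncountable linear orders imply Suslin's hypothesis?
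By the proof of Theorem \ref{basis}, in a counterexample the basis would have at least seven elements and would include a special line with no Countryman suborder, and by Corollary \ref{coherent} and Lemma \ref{nobasis} every normal Suslin tree would be almost Kurepa.
Is it consistent that there is a Suslin line and yet every special Aronszajn line contains a Countryman line?
By Theorem \ref{main}, in such a model every Suslin line would contain a $2$-entangled one.

\end{document}
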